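\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
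\newcommand{\by}{\mathbf y}

\begin{document}

\title[Convergence rate of the VESD]{A martingale proof of the convergence rate of the eigenvector empirical spectral distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{eigenvector empirical spectral distribution} (VESD) of a Hermitian matrix is its spectral measure in a fixed direction. Let $X$ be an $M\times N$ matrix with independent entries of variance $N^{-1}$, fourth moment $O(N^{-2})$ and size $O(N^{-\phi})$. Xi, Yang and Yin proved that, for regular diagonal $\Sigma$, the VESDs of $\Sigma^{1/2}XX^*\Sigma^{1/2}$ and $X^*\Sigma X$ approach their Mar\v{c}enko--Pastur limits in Kolmogorov distance at the rate $N^{-\min(2\phi,1/2)+\epsilon}$, and that the expected VESDs do so at the rate $N^{-1+\epsilon}$. We give a short proof of this theorem. Starting from the deterministic limit of the resolvent, we insert the samples one at a time. The first rate is the size of the resulting martingale, and the second is the size of its drift. No earlier local law, rigidity estimate, graphical expansion or moment comparison is used. For the first of the two matrices, the proof also covers non-diagonal $\Sigma$.
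\end{abstract}

\maketitle

\section{Introduction and main results}

The covariance matrix $\Sigma$ of an $M$-dimensional population is usually studied through the sample covariance matrix of $N$ independent observations. When $M$ is comparable to $N$ the two matrices are not close, and inference about $\Sigma$ rests on limit theorems for the sample eigenvalues and eigenvectors. We work with the standard model
\[
Q_1:=\Sigma^{1/2}XX^*\Sigma^{1/2},\qquad Q_2:=X^*\Sigma X .
\]
Here $X=(x_{ij})$ is a real or complex $M\times N$ matrix with independent entries, and $\Sigma$ is a deterministic positive-definite matrix with eigenvalues $\sigma_1\ge\dots\ge\sigma_M>0$.

The eigenvalue distributions of these matrices are approximated by the deformed Mar\v{c}enko--Pastur (MP) law \cite{MP}. For $\Sigma=I$, bounds on the rate of approximation go back to Bai \cite{Bai}, and the rate $N^{-1+\epsilon}$ was reached in \cite{PY} for light-tailed entries. To include the eigenvectors, one weights each eigenvalue by the overlap of its eigenvector with a test vector \cite{Sil,BMP}. If a Hermitian matrix $Q$ has eigenvalues $\lambda_k$ and orthonormal eigenvectors $\bm\zeta_k$, its \emph{eigenvector empirical spectral distribution} (VESD) in the direction of a unit vector $\bu$ is
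\[
F_{Q,\bu}(x):=\sum_k|\bm\zeta_k^*\bu|^2\,\mathbf 1_{\{\lambda_k\le x\}} .
\]
Its Stieltjes transform is $\bu^*(Q-z)^{-1}\bu$. Distribution functions will be compared in the Kolmogorov distance $\|F-F'\|:=\sup_x|F(x)-F'(x)|$.

For $\Sigma=I$, Xia, Qin and Bai \cite{XQB} obtained the rates $N^{-1/2}$ for the expected VESD and $N^{-1/4+\epsilon}$ for the VESD. Xi, Yang and Yin \cite{XYY} improved these to $N^{-1+\epsilon}$ and $N^{-1/2+\epsilon}$, for diagonal $\Sigma$. Their proof starts from the entrywise and averaged local laws of \cite{DY} and from eigenvalue rigidity. It then uses two graphical expansions in the manner of \cite{BEKYY}, one for the high moments of the resolvent and one for its expectation. Finally, an iterated four-moment comparison removes the effect of large entries.

The purpose of this paper is to replace all of these steps by one calculation. The deterministic limit of the resolvent is itself a resolvent, in which each rank-one sample has been replaced by a complex multiple of its covariance. We put the samples back one at a time, and compute the conditional mean and variance of each change with the Sherman--Morrison formula. For the trace, this gives the optimal averaged law with no fluctuation averaging or stability analysis. For a fixed direction, it gives both rates. The only probabilistic results we quote are the Burkholder--Rosenthal and Efron--Stein inequalities.

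The method has several predecessors. Adding one sample at a time and following characteristics is the original approach of Mar\v{c}enko and Pastur \cite{MP}. Von Soosten and Warzel \cite{vSW} proved a local law with martingales along characteristics, and Ma and Misiakiewicz \cite{MM} gave a dynamical proof of the anisotropic local law of \cite{KY}. The closest work we know is that of Ma, Yu and Zhou \cite{MYZ}, who adapt a resampling method of Henheik and Knowles (see the account in \cite[Section 1.2]{MYZ}). They also interpolate between the deterministic limit and the sample resolvent. The sample-by-sample cancellation, the stopping argument and a restriction like the last one in \eqref{hyp} all appear there. Their averaged law is proved separately, through the stability of a self-consistent equation. Both \cite{MM} and \cite{MYZ} assume a concentration of quadratic forms that can fail for the heavy-tailed entries allowed here. What we add is the treatment of the trace by the same interpolation, the sharp bound on the expectation under a fourth moment condition, and a rescaling that handles the atom at zero without rigidity.

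\subsection{Main results}

We first recall the limiting laws; see \cite[Section 2.2]{KY}. For $z\in\C_+$, let $m\equiv m(z)$ be the unique solution in $\C_+$ of
\begin{equation}\label{MP}
\frac1m=-z+\frac1N\sum_{i=1}^M\frac{\sigma_i}{1+\sigma_im}.
\end{equation}
Then $m(z)=\int(x-z)^{-1}\dd F_{2c}(x)$ for a probability distribution $F_{2c}$ on $[0,\infty)$, the deformed MP law. On $(0,\infty)$ it has a density, supported on intervals $[a_{2k},a_{2k-1}]$, $1\le k\le L$, with edges $a_1\ge\dots\ge a_{2L}$. Put
\[
\Pi_1(z):=-z^{-1}(1+m(z)\Sigma)^{-1}.
\]
For a unit vector $\bu$, the function $\bu^*\Pi_1\bu$ maps $\C_+$ to itself, because $\Im(zm)\ge0$, and it behaves like $-1/z$ at infinity. Hence it is the Stieltjes transform of a probability distribution $F_{1c,\bu}$.

\begin{defn}[Regularity]
An edge $a_k$ is \emph{$\tau$-regular} if
\[
a_k\ge\tau,\qquad \min_{l\ne k}|a_k-a_l|\ge\tau,\qquad \min_i|1+\sigma_im(a_k+\ii0)|\ge\tau .
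\]
A component $[a_{2k},a_{2k-1}]$ is \emph{regular} if, for each fixed $\tau'>0$, the density of $F_{2c}$ is at least some constant $c_{\tau'}>0$ on $[a_{2k}+\tau',a_{2k-1}-\tau']$.
\end{defn}

\begin{assm}\label{assm}
There are constants $\tau\in(0,1)$ and $C_0>0$ for which the following hold.

(i) The entries of $X$ are independent, and
\begin{equation}\label{moments}
|\E x_{ij}|+\big|\E|x_{ij}|^2-N^{-1}\big|+\E|x_{ij}|^4\le C_0N^{-2}.
\end{equation}

(ii) $\tau\le N/M\le\tau^{-1}$ and $|N/M-1|\ge\tau$.

(iii) $\sigma_1\le\tau^{-1}$, and at least $\tau M$ of the $\sigma_i$ exceed $\tau$. Every edge is $\tau$-regular and every component is regular.
\end{assm}

Regularity will be used only through $a_{2L}\ge\tau$ and the following deterministic property of \eqref{MP}, which \cite{XYY} quotes from the same source.

\begin{lem}[{\cite[Section 2.2 and Appendix A]{KY}}]\label{lem_det}
Under Assumption \ref{assm} (ii) and (iii), we have $a_1=O(1)$. Moreover, for each fixed $\omega>0$,
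\[
|m(z)|+\max_i|1+\sigma_im(z)|^{-1}=O(1)
\]
uniformly in $a_{2L}\le\Re z\le a_1$ and $N^{-1+\omega}\le\Im z\le1$.
\end{lem}

\begin{thm}\label{main}
Suppose that Assumption \ref{assm} holds and that, for some constants $C_1,\phi>0$,
\begin{equation}\label{support}
\max_{i,j}|x_{ij}|\le q:=C_1N^{-\phi}.
\end{equation}
Let $\bu\in\C^M$ and $\bv\in\C^N$ be deterministic unit vectors. Let $(F,F_c)$ be the pair $(F_{Q_1,\bu},F_{1c,\bu})$ or, if $\Sigma$ is diagonal, either this pair or $(F_{Q_2,\bv},F_{2c})$. Put $\mathfrak a:=\min(2\phi,1/2)$. Then for all fixed $\epsilon,D>0$ and all sufficiently large $N$,
\begin{equation}\label{mainbounds}
\|\E F-F_c\|\le N^{-1+\epsilon},\qquad
\PP\big(\|F-F_c\|\ge N^{-\mathfrak a+\epsilon}\big)\le N^{-D}.
\end{equation}
\end{thm}

As in \cite[Corollary 1.6]{XYY}, a cutoff replaces \eqref{support} by a tail condition.

\begin{cor}
Suppose that Assumption \ref{assm} (ii) and (iii) hold. Let the $x_{ij}$ be independent, with mean zero and variance $N^{-1}$, and suppose that $\PP(|\sqrt Nx_{ij}|>s)\le Cs^{-a}$ for all $s>0$ and all $i,j,N$. Let $(F,F_c)$ be as in Theorem \ref{main} and fix $\epsilon\in(0,1)$. If $a\ge6$, then $\|\E F-F_c\|\le N^{-1+\epsilon}$ for large $N$. If $a\ge8$ and the $\sqrt Nx_{ij}$ are the entries of a single infinite array, then almost surely $\|F-F_c\|\le N^{-1/2+\epsilon}$ for large $N$.
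\end{cor}

\begin{proof}
Take $\phi=\epsilon/12$ in the first case and $\phi=(1-\epsilon)/4$ in the second. Let $\tilde X$ have entries $x_{ij}\mathbf 1(|x_{ij}|\le N^{-\phi})$. The cutoff changes the first two moments by $O(N^{-a(1/2-\phi)})=O(N^{-2})$, so Theorem \ref{main} applies to $\tilde X$, with $\epsilon/2$ in place of $\epsilon$. The first claim follows since $\PP(\tilde X\ne X)=O(N^{-1+\epsilon/2})$. In the second case, the probability that $\tilde X\ne X$ for some $N\in[2^l,2^{l+1})$ is $O(2^{-2\epsilon l})$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{rem}
For diagonal $\Sigma$, adding the bounds for the two pairs gives \cite[Theorem 1.5]{XYY}. The hypotheses above are somewhat weaker than the ones there. The first two moments are prescribed up to $O(N^{-2})$ rather than $O(N^{-2-c_0})$, and nothing is assumed about $\E x_{ij}^2$ in the complex case. The case of $Q_1$ with non-diagonal $\Sigma$ and few moments was left open in \cite[Remark 1.9]{XYY}.
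\end{rem}

Section \ref{sec_main} deduces Theorem \ref{main} from a resolvent estimate, Theorem \ref{local}, which is proved in Section \ref{sec_local}. The appendix proves the moment bounds we need for a single random vector.

\section{Proof of Theorem \ref{main}}\label{sec_main}

From now on $N$ is large, and $c,C,C_r$ are positive constants depending only on the fixed parameters. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_{\HS}$ and $\|\cdot\|_{\tr}$ for the Hilbert--Schmidt and trace norms. For a matrix $A$ we put $\Im A:=(A-A^*)/(2\ii)$ and $A_{\bv\bw}:=\bv^*A\bw$.

\subsection{Anisotropic local law}

We treat $Q_1$ and $Q_2$ together. Let $\bx_1,\dots,\bx_n\in\C^p$ be vectors whose $np$ entries are independent and satisfy \eqref{moments} and \eqref{support}. Given a deterministic $p\times p$ matrix $T\ge0$ and deterministic weights $t_k>0$, put
\[
Q:=\sum_{k=1}^nt_k\by_k\by_k^*,\qquad \by_k:=T^{1/2}\bx_k .
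\]
For $z\in\C_+$, suppose that $g\in\C_+$ solves
\begin{equation}\label{sc}
g=\frac1N\Tr T\Pi,\qquad\text{where}\quad
\Pi:=\Big(\frac1N\sum_{k=1}^nb_kT-z\Big)^{-1},\quad b_k:=\frac1{t_k^{-1}+g}.
\end{equation}
We always write $\eta:=\Im z$ and $\rho:=\Im g$. The two matrices of Theorem \ref{main} fit this description as follows, with $\Sigma$ diagonal in the second row:
\begin{equation}\label{table}
\begin{array}{c|cccccc}
Q&\bx_k&T&t_k&g&b_k&\Pi\\ \hline
Q_1&\text{columns of }X&\Sigma&1&N^{-1}\Tr\Sigma\Pi_1&-zm&\Pi_1\\
Q_2&\text{columns of }X^*&I&\sigma_k&m&-z\sigma_k(\Pi_1)_{kk}&mI
\end{array}
\end{equation}
Indeed, \eqref{MP} reads $1/m=-z(1+g)$ in the first row and $1/m=-z+N^{-1}\sum_kb_k$ in the second.

\begin{thm}\label{local}
Fix $K\ge1$, $\delta\in(0,\phi]$ and $r\ge2$. Suppose that \eqref{sc} holds and that
\begin{equation}\label{hyp}
\max\Big\{\frac nN,\ \frac pN,\ \|T\|,\ \|\Pi\|,\ \max_k|b_k|,\ \frac\eta\rho\Big\}\le K,\qquad N\eta\rho\ge N^{2\delta}.
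\end{equation}
Put $G:=(Q-z)^{-1}$ and $\Phi:=q^2+(N\eta)^{-1/2}$. Then for every deterministic unit vector $\bu\in\C^p$,
\begin{align}
\|G_{\bu\bu}-\Pi_{\bu\bu}\|_{L^r}&\le2N^\delta\Phi,\label{fluct}\\
|\E G_{\bu\bu}-\Pi_{\bu\bu}|&\le N^{2\delta}(N\eta)^{-1},\label{bias}
\end{align}
provided that $N\ge N_0(K,C_0,C_1,\phi,\delta,r)$.
\end{thm}

It will matter that $N_0$ does not depend on the weights $t_k$. Since $\Im b_k=-|b_k|^2\rho$, the hypotheses imply
\begin{equation}\label{basic}
|g|\le C,\qquad cN^{-1+2\delta}\le\eta\le C,\qquad
\Im\Pi=\Pi\Big(\eta+\frac\rho N\sum_k|b_k|^2T\Big)\Pi^*\le C\rho .
\end{equation}

\subsection{Convergence rate of the VESD}

We pass to distribution functions with a form of Pleijel's inequality \cite{Ple}; see \cite{ES} for an earlier use of it in random matrix theory.

\begin{lem}\label{pleijel}
Let $F,F_c$ be compactly supported probability distributions on $[0,\infty)$, with Stieltjes transforms $f,f_c$. Let $\Gamma\subset\C_+$ be a polygonal path from $z_1$ to $z_2$, where $\Re z_1=-1$ and $\Re z_2=E$. Then
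\[
|F(E)-F_c(E)|\le\int_\Gamma|f-f_c|\,|\dd z|+2\sum_{j=1,2}(\Im z_j)\big(|f(z_j)-f_c(z_j)|+\Im f_c(z_j)\big).
\]
\end{lem}

\begin{proof}
For $t=\pm\cot\vartheta$ with $0<\vartheta\le\pi/2$,
\[
\Big|\pi\mathbf 1_{\{t>0\}}-\arg(\ii-t)-\frac t{1+t^2}\Big|=\vartheta-\sin\vartheta\cos\vartheta=2\int_0^\vartheta\sin^2u\,\dd u\le\frac\pi{1+t^2}.
\]
Put $t=(x-\Re z)/\eta$ and integrate against $\dd F(x)$. With $\mathcal L(z):=\int\log(z-x)\,\dd F(x)$, we get
\[
\big|\pi(1-F(\Re z))-\Im\mathcal L(z)-\eta\Re f(z)\big|\le\pi\eta\Im f(z).
\]
Subtracting the same estimate for $F_c$ gives
\[
\big|\pi(F_c-F)(\Re z)-\Im(\mathcal L-\mathcal L_c)(z)\big|\le(1+\pi)\eta|f(z)-f_c(z)|+2\pi\eta\Im f_c(z).
\]
Apply this at $z_1$ and $z_2$, and use $F(-1)=F_c(-1)=0$ and $(\mathcal L-\mathcal L_c)'=f_c-f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use \eqref{table} and call the test vector $\bu$ in both cases. Thus $F$ and $F_c$ have Stieltjes transforms $G_{\bu\bu}$ and $\Pi_{\bu\bu}$. Equation \eqref{MP} gives $\Tr\Pi_1=Nm-(M-N)/z$, that is,
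\[
\sum_{i=1}^MF_{1c,\bu_i}=NF_{2c}+(M-N)\mathbf 1_{[0,\infty)}
\]
for every orthonormal basis $(\bu_i)$. So all the limiting laws are supported in $\{0\}\cup[a_{2L},a_1]$ and have no atoms away from $0$. Also, $g$ is the Stieltjes transform of a measure on $[0,a_1]$ of mass $N^{-1}\Tr T\ge c$.

Fix $0<\delta<\min(\phi,1/2)$ and $r\ge2$. We claim that, uniformly in $E\in\{0\}\cup[a_{2L},a_1]$,
\begin{equation}\label{pointwise}
|\E F(E)-F_c(E)|\le N^{-1+3\delta},\qquad \|F(E)-F_c(E)\|_{L^r}\le N^{-\mathfrak a+3\delta}.
\end{equation}

\smallskip\noindent\emph{Step 1: $E\in[a_{2L},a_1]$.}
Consider the segment $[-1,E]+\ii$ and the two vertical segments $x+\ii[N^{-1+\delta},1]$ with $x\in\{-1,E\}$. On all three, $|m|+\|\Pi_1\|\le C$. Above $E$ this follows from Lemma \ref{lem_det} and $a_{2L}\ge\tau$, and the other two segments are at distance at least $1$ from $[0,\infty)$. The description of $g$ gives $\rho\ge c\eta$. Hence the first condition in \eqref{hyp} holds on these segments, with a constant $K$.

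On each vertical segment, $N\eta\rho$ is a continuous nondecreasing function of $\eta$. It is at most $CN^\delta$ at the bottom and at least $cN$ at the top, so it equals $N^{2\delta}$ somewhere. Call these points $z_1$ and $z_2$, and let $\Gamma$ be the path
\[
z_1\ \to\ -1+\ii\ \to\ E+\ii\ \to\ z_2 .
\]
Theorem \ref{local} applies at every point of $\Gamma$, and $(\Im z_j)\Im\Pi_{\bu\bu}(z_j)\le CN^{-1+2\delta}$ by \eqref{basic}. Moreover,
\[
\int_\Gamma\frac{|\dd z|}{N\eta}\le\frac{C\log N}N,\qquad \int_\Gamma\Phi\,|\dd z|\le C(q^2+N^{-1/2})\le CN^{-\mathfrak a}.
\]
Lemma \ref{pleijel} for $\E F$, with \eqref{bias}, gives the first bound in \eqref{pointwise}. Lemma \ref{pleijel} for $F$, with \eqref{fluct} and Minkowski's inequality, gives the second.

\smallskip\noindent\emph{Step 2: $E=0$.}
If $F_c(0)=0$, then $0\le F(0)-F_c(0)\le F(a_{2L})-F_c(a_{2L})$, and Step 1 suffices. Suppose therefore that $F_c(0)>0$. All limits in this step are taken as $s\downarrow0$ with $N$ fixed.

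Observe that if $F_{2c}(0)>0$, then $|m(\ii s)|\to\infty$, so that $F_{1c,\bw}(0)=\lim\bw^*(1+m(\ii s)\Sigma)^{-1}\bw=0$ for every unit vector $\bw$. Thus, in the case of $Q_1$ the law $F_{2c}$ is supported in $[\tau,\infty)$, and in the case of $Q_2$ every $F_{1c,\bw}$ is. In both cases \eqref{table} gives $|b_k(\ii s)|\le s/\tau^2$.

Next, $sg(\ii s)\to\ii\beta$, where $\beta\ge0$ is the mass at $0$ of the measure representing $g$. Since $|s/t_1+sg(\ii s)|=s/|b_1(\ii s)|\ge\tau^2$, we have $\beta\ge\tau^2$.

Now consider the matrix $Q/s$, whose weights are $t_k/s$, at the point $z=\ii$. For this matrix, \eqref{sc} holds with $g$, $\Pi$, $b_k$ replaced by
\[
sg(\ii s),\qquad s\Pi(\ii s),\qquad b_k(\ii s)/s .
\]
As $\|s\Pi(\ii s)\|\le1$, the conditions \eqref{hyp} hold for all small $s$, with $K$ depending only on $\tau$. Finally, $\bu^*(Q/s-\ii)^{-1}\bu\to\ii F(0)$ boundedly, and $s\Pi_{\bu\bu}(\ii s)\to\ii F_c(0)$. Passing to the limit in \eqref{fluct} and \eqref{bias} gives \eqref{pointwise} at $E=0$.

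\smallskip\noindent\emph{Step 3: the supremum over $E$.}
Choose $a_{2L}=E_0\le\dots\le E_N=a_1$ with $F_c(E_j)-F_c(E_{j-1})\le N^{-1}$. By monotonicity, every probability distribution $H$ on $[0,\infty)$ satisfies
\[
\|H-F_c\|\le N^{-1}+\max_{E\in\{0,E_0,\dots,E_N\}}|H(E)-F_c(E)|.
\]
Take $\delta\le\epsilon/4$. The choice $H=\E F$ gives the first bound in \eqref{mainbounds}. The choice $H=F$, with Markov's inequality for large $r$ and a union bound, gives the second.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{sec_local}

We begin with two probabilistic tools. The Burkholder--Rosenthal inequality \cite[Theorem 2.12]{HH} states that, for $r\ge2$ and martingale differences $d_k$ with respect to a filtration $(\mathcal F_k)$,
\begin{equation}\label{BR}
\E\Big|\sum_kd_k\Big|^r\le C_r\,\E\Big(\sum_k\E\big[|d_k|^2\,\big|\,\mathcal F_{k-1}\big]\Big)^{r/2}+C_r\sum_k\E|d_k|^r .
\end{equation}
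The second tool is the following lemma, proved in the appendix. Its $L^r$ bounds are close to the large deviation estimates of \cite[Lemma 3.8]{EKYY}.

\begin{lem}[Linear and quadratic forms]\label{forms}
Let $\bx\in\C^p$, $p\le KN$, have independent entries satisfying \eqref{moments} and \eqref{support}. Let the vector $\ba$ and the matrices $A,B$ be deterministic, let $r\ge2$, and write $[A]:=\bx^*A\bx-\E\bx^*A\bx$.
\begin{itemize}
\item[(i)] We have $\|\ba^*\bx\|_{L^4}\le CN^{-1/2}\|\ba\|$ and $\|\ba^*\bx\|_{L^r}\le C_r(q\|\ba\|_\infty+N^{-1/2}\|\ba\|)$.
\item[(ii)] We have
\[
\Big|\E\bx^*B\bx-\frac{\Tr B}N\Big|\le\frac{C\|B\|_{\tr}}{N^2},\qquad
\E|[B]|^2\le\frac{C\|B\|_{\HS}^2}{N^2},\qquad
\big|\E([A][B])\big|\le\frac{C\|A\|\|B\|_{\tr}}{N^2}.
\]
\item[(iii)] Let $N^{-1}\le y\le C$. Suppose that $\|A\|\le C/y$, that $\max_{i,j}|A_{ij}|\le C$, and that every row and column of $A$ has squared norm at most $C/y$. Then
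\[
\|[A]\|_{L^r}\le C_r\big(q+(Ny)^{-1/2}\big),\qquad \E\big(|\ba^*\bx|^2|[A]|^2\big)\le\frac{C\|\ba\|^2}{N^2y}.
\]
\end{itemize}
\end{lem}

\subsection{Setup and sketch of the proof}

The spectral parameter $z$ stays fixed throughout. We interpolate between $R_0=\Pi$ and $R_n=G$ by
\[
R_k:=\Big(\sum_{l\le k}t_l\by_l\by_l^*+\frac1N\sum_{l>k}b_lT-z\Big)^{-1},\qquad 0\le k\le n,
\]
and we put $\theta_k:=N^{-1}\Tr TR_k-g$, so that $\theta_0=0$. Let $\mathcal F_k$ be generated by $\bx_1,\dots,\bx_k$. We write $\E_k$ and $\Var_k$ for the expectation and variance given $\mathcal F_{k-1}$.

The terms that have not yet been replaced add to the imaginary part of $z$. To measure this effect, define
\[
h_k:=\frac{|b_k|^2\rho}N=-\frac{\Im b_k}N,\qquad
\eta_k:=\frac\eta K+\sum_{l>k}h_l,\qquad
\alpha_k:=\frac{h_k}{\eta_k}+\frac1N,\qquad
\psi_k:=\frac{N^\delta}{N\eta_k}.
\]
By \eqref{basic} we have $\eta/K\le\eta_k\le C$ and $h_k\le C/N\le\eta_k$. Hence $h_k/\eta_k\le2\log(\eta_{k-1}/\eta_k)$, and
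\begin{equation}\label{sum}
\sum_{k=1}^n\alpha_k\le C\log N .
\end{equation}
From $|b_k|\le\eta_k+|b_k|^2/\eta_k$ and $N\eta\rho\ge N^{2\delta}$ we also get
\begin{equation}\label{convert}
\frac{|b_k|}N+\frac{|b_k|^2}{N\eta_k}\le\frac{C\alpha_k}\rho,\qquad
\psi_k\le CN^{-\delta}\rho,\qquad \psi_k^2\le\frac{C\rho}{N\eta_k}.
\end{equation}

The choice of $b_k$ makes the leading terms of $\E_k(R_k-R_{k-1})$ cancel (Lemma \ref{step}). What remains is controlled by $\theta_{k-1}$ and by moments of quadratic forms. For the trace, we find that $N\eta_k\theta_k$ has bounded fluctuations at step $k$, and that its variance and outward drift are $O(\alpha_k)$. By \eqref{sum} it stays below $N^\delta$ (Section \ref{sec_av}). Given this, the drift of $(R_k)_{\bu\bu}$ adds up to about $(N\eta)^{-1}$ in expectation. Its variances add up to about $\Phi^2$, and its jumps are at most about $q^2+(N\eta)^{-1}$ (Section \ref{sec_iso}). This yields \eqref{bias} and \eqref{fluct}.

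\subsection{Resolvent expansion}

Fix $1\le k\le n$. We abbreviate $b=b_k$ and $\bx=\bx_k$, and put
\[
S:=\Big(R_{k-1}^{-1}-\frac bNT\Big)^{-1},\qquad A:=T^{1/2}ST^{1/2},\qquad Z:=\bx^*A\bx-g,\qquad \hat b:=\frac1{t_k^{-1}+\bx^*A\bx}.
\]
The matrices $S$ and $A$ are $\mathcal F_{k-1}$-measurable. The resolvent identity and the Sherman--Morrison formula give
\begin{equation}\label{identities}
S-R_{k-1}=\frac bNSTR_{k-1}=\frac bNR_{k-1}TS,\qquad S-R_k=\hat b\,S\by_k\by_k^*S .
\end{equation}
Since $\hat b^{-1}=b^{-1}+Z$, we also have
\begin{equation}\label{bhat}
\hat b=\frac b{1+bZ}=b-bZ\hat b=b-b^2Z+b^2Z^2\hat b .
\end{equation}

\begin{lem}[Resolvent bounds]
The matrices $S$, $R_{k-1}$ and $R_k$ have norm at most $\eta^{-1}$ and nonnegative imaginary part, and
\begin{equation}\label{wardA}
\|A\|,\ \|T^{1/2}R_{k-1}T^{1/2}\|\le\frac1{\eta_k},\qquad A^*A,\ AA^*\le\frac{\Im A}{\eta_k}.
\end{equation}
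For all $\bv,\bw\in\C^p$, with $J_\bv:=\Im(R_{k-1})_{\bv\bv}$,
\begin{equation}\label{wardS}
\|T^{1/2}S\bv\|^2,\ \|T^{1/2}S^*\bv\|^2\le\frac{CJ_\bv}{\eta_k},\qquad
|(S-R_{k-1})_{\bv\bw}|\le\frac{C\sqrt{J_\bv J_\bw}}{N\eta_k}.
\end{equation}
\end{lem}

\begin{proof}
Let $R$ be any of the three matrices and put $P:=-\Im(R^{-1})$. Then $P\ge\eta$ and $P\ge\eta_kT$. Hence $\|R\|\le\eta^{-1}$, and the Ward identity $\Im R=R^*PR=RPR^*$ gives
\begin{equation}\label{ward}
R^*TR,\ RTR^*\le\eta_k^{-1}\Im R .
\end{equation}
Multiplying on both sides by $T^{1/2}$ yields the second part of \eqref{wardA}. It follows that $\|A\|^2\le\|A\|/\eta_k$, and the same argument applies to $R_{k-1}$. By \eqref{identities},
\[
T^{1/2}S=\Big(1+\frac bNA\Big)T^{1/2}R_{k-1},\qquad T^{1/2}S^*=\Big(1+\frac bNA\Big)^*T^{1/2}R_{k-1}^* .
\]
As $\|bA/N\|\le C$, the first part of \eqref{wardS} follows from \eqref{ward}. The second part then follows from \eqref{identities}, \eqref{ward} and the Cauchy--Schwarz inequality.
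\end{proof}

\begin{lem}[One step]\label{step}
Let $U$ be a deterministic $p\times p$ matrix, and put
\[
\Delta_k:=\Tr U(R_k-R_{k-1}),\qquad B:=T^{1/2}SUST^{1/2},\qquad W:=\bx^*B\bx .
\]
Then $\hat bW=\Tr U(S-R_k)$, so that $\Delta_k+\hat bW$ is $\mathcal F_{k-1}$-measurable. On the event $\{|\theta_{k-1}|\le\psi_k\}$ we have
\begin{equation}\label{Abounds}
|\E_kZ|\le C\psi_k,\qquad \frac1N\|A\|_{\HS}^2\le\frac{\rho+C\psi_k}{\eta_k}\le\frac{C\rho}{\eta_k},
\end{equation}
and
\begin{equation}\label{drift}
\E_k\Delta_k=b^2\theta_{k-1}\frac{\Tr B}N-b^2\,\E_k\big(Z^2\hat bW\big)+O\Big(\frac{\alpha_k\|B\|_{\tr}}{N\rho}\Big).
\end{equation}
\end{lem}

\begin{proof}
The formula for $\hat bW$ comes from \eqref{identities}. Summing the last bound in \eqref{wardS} over $\bv=\bw=T^{1/2}\be_i$, where $(\be_i)$ is the standard basis, gives
\[
\Big|\frac{\Tr A}N-g-\theta_{k-1}\Big|\le\frac{C\Im(g+\theta_{k-1})}{N\eta_k}\le\frac C{N\eta_k}.
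\]
By Lemma \ref{forms} (ii) and $\|A\|_{\tr}\le p/\eta_k$, it follows that $\E_kZ=\theta_{k-1}+O((N\eta_k)^{-1})$. These two estimates and \eqref{wardA} give \eqref{Abounds}.

Using \eqref{identities} twice, we have $S-R_{k-1}=\frac bNSTS-\frac{b^2}{N^2}STR_{k-1}TS$. With \eqref{bhat}, this gives the exact formula
\[
\Delta_k=b\Big(\frac{\Tr B}N-W\Big)+b^2ZW-b^2Z^2\hat bW-\frac{b^2}{N^2}\Tr\big(BT^{1/2}R_{k-1}T^{1/2}\big).
\]
By Lemma \ref{forms} (ii), the first term has conditional mean $O(|b|\|B\|_{\tr}/N^2)$. By \eqref{wardA}, the last term is $O(|b|^2\|B\|_{\tr}/(N^2\eta_k))$. For the second term, Lemma \ref{forms} (ii) gives
\[
\E_k(ZW)=\E_kZ\cdot\E_kW+\E_k([A][B])=\theta_{k-1}\frac{\Tr B}N+O\Big(\frac{\|B\|_{\tr}}{N^2\eta_k}\Big).
\]
Now \eqref{drift} follows from the first bound in \eqref{convert}.
\end{proof}

\subsection{The averaged law}\label{sec_av}

\begin{lem}\label{averaged}
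Let $\kappa_0$ be the first $k$ with $|\theta_k|>\psi_k$, or $\infty$ if there is none. Then $\PP(\kappa_0\le n)\le N^C\exp(-N^\delta)$.
\end{lem}

\begin{proof}
Put $Y_k:=N\eta_k\theta_k$. We work on the event $\{k\le\kappa_0\}\in\mathcal F_{k-1}$, where $|\theta_{k-1}|\le\psi_{k-1}\le\psi_k$. We claim that
\begin{equation}\label{Y}
|Y_k-\E_kY_k|\le2,\qquad \Var_kY_k\le C\alpha_k,\qquad |\E_kY_k|\le|Y_{k-1}|+C\alpha_k .
\end{equation}
Apply Lemma \ref{step} with $U=T/N$, so that $\Delta_k=\theta_k-\theta_{k-1}$ and $B=A^2/N$. By \eqref{wardA},
\[
|\bx^*A^2\bx|\le\|A^*\bx\|\|A\bx\|\le\frac{\Im(\bx^*A\bx)}{\eta_k}\le\frac1{\eta_k|\hat b|}.
\]
Thus $|\hat bW|\le(N\eta_k)^{-1}$, which proves the first claim.

Next, $\|B\|_{\HS}\le\|A\|_{\HS}/(N\eta_k)$. So Lemma \ref{forms} (ii), \eqref{Abounds} and \eqref{convert} give
\begin{equation}\label{ZW}
|b|^2\big(\E_k|Z|^2+(N\eta_k)^2\Var_kW\big)\le C|b|^2\Big(\psi_k^2+\frac{\|A\|_{\HS}^2}{N^2}\Big)\le\frac{C|b|^2\rho}{N\eta_k}\le C\alpha_k .
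\end{equation}
Since $\hat bW=bW-bZ\cdot\hat bW$ by \eqref{bhat}, the second claim follows.

For the third claim we use \eqref{drift}, with $\|B\|_{\tr}\le\|A\|_{\HS}^2/N\le(\rho+C\psi_k)/\eta_k$. By \eqref{ZW}, the last two terms in \eqref{drift} are $O(\alpha_k/(N\eta_k))$. The first term has modulus at most
\[
|b|^2|\theta_{k-1}|\frac{\rho+C\psi_k}{N\eta_k}\le\frac{h_k}{\eta_k}|\theta_{k-1}|+\frac{C|b|^2\psi_k^2}{N\eta_k}\le\frac{h_k}{\eta_k}|\theta_{k-1}|+\frac{C\alpha_k}{N\eta_k}.
\]
The coefficient of $|\theta_{k-1}|$ carries no extra constant, and $\eta_k(1+h_k/\eta_k)=\eta_{k-1}$. This proves the third claim.

The function $y\mapsto\cosh|y|$ is smooth on $\C\cong\mathbb R^2$. Its Hessian has eigenvalues $\cosh|y|$ and $\sinh|y|/|y|\le\cosh|y|$, and it satisfies $\cosh|y+y'|\le e^{|y'|}\cosh|y|$. Taylor's formula at $\E_kY_k$ and \eqref{Y} therefore give
\[
\E_k\cosh|Y_k|\le(1+C\alpha_k)\cosh|\E_kY_k|\le e^{C\alpha_k}\cosh|Y_{k-1}|
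\]
on $\{k\le\kappa_0\}$. By $Y_0=0$ and \eqref{sum}, we get $\E\cosh|Y_{n\wedge\kappa_0}|\le N^C$. As $|Y_{\kappa_0}|>N^\delta$ on $\{\kappa_0\le n\}$, Markov's inequality finishes the proof.
\end{proof}

\subsection{The anisotropic law}\label{sec_iso}

Let $\mathcal V:=\{\bu,T^{1/2}\be_1,\dots,T^{1/2}\be_p\}$ and define the stopping time
\[
\kappa:=\kappa_0\wedge\inf\Big\{k:\max_{\bv,\bw\in\mathcal V}|(R_k-\Pi)_{\bv\bw}|>N^\delta\Phi\Big\}.
\]
Note that $cN^{-1/2}\le\Phi\le CN^{-\delta}$, by \eqref{basic} and $\delta\le\phi$.

\begin{lem}
Let $\bv,\bw\in\mathcal V$ and $\Delta_k:=(R_k-R_{k-1})_{\bv\bw}$, and fix $r\ge2$. On the event $\{k\le\kappa\}$,
\begin{equation}\label{isodrift}
|\E_k\Delta_k|\le\frac{CN^\delta\alpha_k\sqrt{J_\bv J_\bw}}{N\eta\rho}+CN^{-3},
\end{equation}
and moreover
\begin{equation}\label{isobounds}
|\E_k\Delta_k|\le C\alpha_k\Phi,\qquad \Var_k\Delta_k\le C\alpha_k\Phi^2,\qquad \E_k|\Delta_k-\E_k\Delta_k|^r\le C_r\Phi^r .
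\end{equation}
\end{lem}

\begin{proof}
All probabilities and $L^r$ norms in this proof are conditional on $\mathcal F_{k-1}$. Apply Lemma \ref{step} with $U=\bw\bv^*$. With $\ba:=T^{1/2}S^*\bv$ and $\ba':=T^{1/2}S\bw$, we have $B=\ba'\ba^*$ and $W=(\bx^*\ba')(\ba^*\bx)$. By \eqref{wardS},
\begin{equation}\label{Btr}
\|B\|_{\tr}=\|\ba\|\|\ba'\|\le C\sqrt{J_\bv J_\bw}/\eta_k .
\end{equation}
Since $k\le\kappa$, the entries of $R_{k-1}$ between vectors of $\mathcal V$ are bounded by $C$. By \eqref{wardS} the same holds for $S$. In particular, the entries of $\ba$, $\ba'$ and $A$ are bounded. Also by \eqref{wardS}, the vectors $\ba$ and $\ba'$ and the rows and columns of $A$ have squared norm at most $C/\eta_k$. So Lemma \ref{forms} (iii) applies with $y=\eta_k$.

With \eqref{Abounds} and \eqref{convert}, that lemma gives $\|Z\|_{L^{r'}}\le C_{r'}N^{-\delta}$ for every $r'\ge2$. Hence the event $\{|bZ|>1/2\}$ has probability at most $N^{-D}$ for every fixed $D$. Off this event, $|\hat b|\le2|b|$. On it, we use the crude bounds $|Z|\le CN^2$ and $|\hat bW|=|(S-R_k)_{\bv\bw}|\le CN$. We obtain
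\begin{equation}\label{remove}
\|\hat bW\|_{L^r}\le2|b|\|W\|_{L^r}+N^{-3},\qquad \E_k|Z^2\hat bW|\le C\,\E_k|Z^2W|+N^{-3}.
\end{equation}

We have $Z=\E_kZ+[A]$ with $|\E_kZ|^2\le C/(N\eta_k)$. So Lemma \ref{forms} (i) and (iii) give
\[
\E_k|Z^2W|\le\|Z\,\ba^*\bx\|_{L^2}\|Z\,\bx^*\ba'\|_{L^2}\le\frac{C\|B\|_{\tr}}{N^2\eta_k}.
\]
By \eqref{convert} and $|\theta_{k-1}|\le\psi_k$, each of the three terms in \eqref{drift} is therefore at most $CN^\delta\alpha_k\|B\|_{\tr}/(N\rho)+CN^{-3}$ in modulus. With \eqref{Btr}, this proves \eqref{isodrift}.

By Lemma \ref{forms} (i), $\|W\|_{L^r}\le C_r(q^2+(N\eta)^{-1})$ and $\|W\|_{L^2}\le C\|B\|_{\tr}/N$. In view of \eqref{remove}, the former proves the last bound in \eqref{isobounds}. The latter gives, by \eqref{Btr} and \eqref{convert},
\begin{equation}\label{isovar}
\Var_k\Delta_k\le\E_k|\hat bW|^2\le\frac{C\alpha_kJ_\bv J_\bw}{N\eta\rho}+CN^{-6}.
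\end{equation}
Finally, $J_\bv,J_\bw\le C\rho+N^\delta\Phi$ by \eqref{basic} and $k\le\kappa$. Since $N^\delta\le\sqrt{N\eta\rho}$ and $\rho\le C$, this implies
\[
J_\bv,J_\bw\le C\Phi\sqrt{N\eta\rho}.
\]
Substituting into \eqref{isodrift} and \eqref{isovar} gives the first two bounds in \eqref{isobounds}. The additive errors are absorbed because $\alpha_k\ge N^{-1}$ and $\Phi\ge cN^{-1/2}$.
\end{proof}

\begin{proof}[Proof of \eqref{fluct}]
For $\bv,\bw\in\mathcal V$, write
\[
(R_{n\wedge\kappa}-\Pi)_{\bv\bw}=\sum_{k=1}^n\mathbf 1_{\{k\le\kappa\}}\E_k\Delta_k+\sum_{k=1}^n\mathbf 1_{\{k\le\kappa\}}(\Delta_k-\E_k\Delta_k).
\]
By \eqref{isobounds}, \eqref{sum} and \eqref{BR}, this has $L^{r'}$ norm at most $C_{r'}(\log N+N^{1/r'})\Phi$ for every $r'\ge2$. If $\kappa\le n$, then either $\kappa_0\le n$, or one of these $O(N^2)$ variables exceeds $N^\delta\Phi$ in modulus. Lemma \ref{averaged} and Markov's inequality with large $r'$ thus give
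\begin{equation}\label{nostop}
\PP(\kappa\le n)\le N^{-D}\qquad\text{for every fixed }D.
\end{equation}
Now $|G_{\bu\bu}-\Pi_{\bu\bu}|$ is at most $N^\delta\Phi$ on $\{\kappa>n\}$, and it is always at most $2/\eta\le N$. This proves \eqref{fluct}.
\end{proof}

\begin{proof}[Proof of \eqref{bias}]
Take $\bv=\bw=\bu$ and put $\mathcal E:=\max_{k\le n}|\E(R_{k\wedge\kappa}-\Pi)_{\bu\bu}|$. The bound \eqref{isodrift} is linear in $J_\bu$, so only the mean of $J_\bu$ is needed. By the positivity of the imaginary parts and \eqref{basic},
\[
\E\big(\mathbf 1_{\{k\le\kappa\}}\Im(R_{k-1})_{\bu\bu}\big)\le\E\Im(R_{(k-1)\wedge\kappa})_{\bu\bu}\le C\rho+\mathcal E .
\]
Summing \eqref{isodrift} over $k$ and using \eqref{sum}, we get
\[
\mathcal E\le\frac{CN^\delta\log N}{N\eta\rho}\,(\rho+\mathcal E)+CN^{-2}.
\]
The prefactor is at most $CN^{-\delta}\log N\le1/2$, so $\mathcal E\le CN^\delta(\log N)/(N\eta)$. By \eqref{nostop}, replacing $R_{n\wedge\kappa}$ with $R_n=G$ changes the expectation by at most $N^{1-D}$. This proves \eqref{bias}, and with it Theorem \ref{local}.
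\end{proof}

\appendix
\section{Proof of Lemma \ref{forms}}

Write $\bx=\bm\mu+\bm\xi$ with $\bm\mu:=\E\bx$. Then
\[
\|\bm\mu\|\le CN^{-3/2},\qquad |\xi_i|\le2q,\qquad \E|\xi_i|^4\le CN^{-2},\qquad s_i:=\E|\xi_i|^2=N^{-1}+O(N^{-2}).
\]
In particular $\|\E\bx\bx^*-N^{-1}I\|\le CN^{-2}$, which gives the first bound in (ii). We prove the other bounds with $\bm\xi$ in place of $\bx$, and restore the mean at the end.

\smallskip\noindent\emph{Part (i).}
By \eqref{BR},
\[
\E|\ba^*\bm\xi|^r\le C_r(\|\ba\|^2/N)^{r/2}+C_r\sum_i|a_i|^r\,\E|\xi_i|^r .
\]
The last sum is at most $CN^{-2}\|\ba\|^4$ for $r=4$, and at most $C_r(q\|\ba\|_\infty)^{r-2}\|\ba\|^2/N$ in general.

\smallskip\noindent\emph{Part (ii).}
With $c_i:=\E\xi_i^2$, independence gives
\[
\E([A][B])=\sum_{i,j}\big(s_is_jA_{ij}B_{ji}+\bar c_ic_jA_{ij}B_{ij}\big)+\sum_i\big(\E|\xi_i|^4-2s_i^2-|c_i|^2\big)A_{ii}B_{ii}.
\]
Since $|c_i|\le s_i\le C/N$, this equals $\Tr A'B$ for a matrix $A'$ with $\|A'\|\le CN^{-2}\|A\|$ and $\|A'\|_{\HS}\le CN^{-2}\|A\|_{\HS}$. The covariance bound follows, and the choice $A=B^*$ gives the variance bound.

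\smallskip\noindent\emph{Part (iii).}
Put $\gamma:=(Ny)^{-1/2}$, so that $cN^{-1/2}\le\gamma\le1$. Then $[A]$ is the sum of the martingale differences
\begin{equation}\label{di}
d_i:=A_{ii}(|\xi_i|^2-s_i)+\bar\xi_i\ell_i+\xi_i\ell_i',\qquad
\ell_i:=\sum_{j<i}A_{ij}\xi_j,\quad \ell_i':=\sum_{j<i}\bar\xi_jA_{ji}.
\end{equation}
By (i), $\ell_i$ and $\ell_i'$ have $L^4$ norm at most $C\gamma$ and $L^r$ norm at most $C_r(q+\gamma)$. As they are independent of $\xi_i$, we get $\E|d_i|^r\le C_rN^{-1}(q+\gamma)^r$. Integrating over $\xi_i$ only, we also get
\begin{equation}\label{divar}
\E_{\xi_i}|d_i|^2\le CN^{-1}\big(\gamma^2+|\ell_i|^2+|\ell_i'|^2\big).
\end{equation}
The first bound in (iii) follows from \eqref{BR} and Minkowski's inequality.

For the second bound we use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. It states that $\Var f\le\sum_i\E|f-f_i|^2$ whenever $f$ and $f_i$ are square-integrable functions of $\bm\xi$ and $f_i$ does not depend on $\xi_i$.

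Redefine $d_i$ by letting the sums in \eqref{di} run over all $j\ne i$. The $L^4$ bounds and \eqref{divar} remain valid. Put $V:=\ba^*\bm\xi$. The variables $V_i:=V-\bar a_i\xi_i$ and $[A]_i:=[A]-d_i$ do not depend on $\xi_i$; the latter is the centered form of $A$ with its $i$-th row and column deleted. By (ii) and $\|A\|_{\HS}^2\le CN/y$, both $[A]$ and $[A]_i$ have $L^2$ norm at most $C\gamma$. Now
\[
V[A]-V_i[A]_i=\bar a_i\xi_i[A]_i+\bar a_i\xi_id_i+V_id_i .
\]
The first term has second moment at most $C|a_i|^2\gamma^2/N$, by independence. So does the second, by $|\xi_i|\le C$ and \eqref{divar}. For the third, \eqref{divar}, the Cauchy--Schwarz inequality and (i) give
\[
\E|V_id_i|^2\le CN^{-1}\|V_i\|_{L^4}^2\big(\gamma^2+\|\ell_i\|_{L^4}^2+\|\ell_i'\|_{L^4}^2\big)\le C\|\ba\|^2\gamma^2/N^2 .
\]
Summing over $i$ yields $\Var(V[A])\le C\|\ba\|^2\gamma^2/N$. The quantity $|\E(V[A])|^2\le\E|V|^2\,\E|[A]|^2$ obeys the same bound. This proves (iii).

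\smallskip\noindent\emph{Restoring the mean.}
Passing from $\bm\xi$ to $\bx$ changes the linear form by $O(N^{-3/2}\|\ba\|)$, which does not affect (i). It adds to $[B]$ the term $e_B:=\bm\mu^*B\bm\xi+\bm\xi^*B\bm\mu$, which satisfies
\[
\|e_B\|_{L^2}\le CN^{-2}\|B\|,\qquad |e_B|\le CN^{-1}\|B\| .
\]
The first estimate preserves the variance bound in (ii). That bound implies $\|[B]\|_{L^2}\le C\|B\|$, so the covariance changes by only $O(N^{-2}\|A\|\|B\|)$. In (iii), the second estimate gives $|e_A|\le C\gamma^2\le C\gamma$. This preserves the $L^r$ bound, and $V[A]$ changes by $(\ba^*\bm\mu)[A]+(\ba^*\bx)e_A$, whose $L^2$ norm is $O(N^{-1/2}\|\ba\|\gamma)$. \qed

\begin{thebibliography}{99}

\bibitem{Bai} Z. D. Bai. Convergence rate of expected spectral distributions of large random matrices. Part II. Sample covariance matrices. \emph{Ann. Probab.} 21 (1993), 649--672.

\bibitem{BMP} Z. D. Bai, B. Q. Miao and G. M. Pan. On asymptotics of eigenvectors of large sample covariance matrix. \emph{Ann. Probab.} 35 (2007), 1532--1572.

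\bibitem{BEKYY} A. Bloemendal, L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} 19 (2014), no. 33.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{DY} X. Ding and F. Yang. A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices. \emph{Ann. Appl. Probab.} 28 (2018), 1679--1738.

\bibitem{EKYY} L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin. Spectral statistics of Erd\H{o}s--R\'enyi graphs I: Local semicircle law. \emph{Ann. Probab.} 41 (2013), 2279--2375.

\bibitem{ES} L. Erd\H{o}s and D. Schr\"oder. Fluctuations of rectangular Young diagrams of interlacing Wigner eigenvalues. \emph{Int. Math. Res. Not.} (2018), 3255--3298.

\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

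\bibitem{KY} A. Knowles and J. Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017), 257--352.

\bibitem{MM} R. Ma and T. Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440, 2026.

\bibitem{MYZ} Y. Ma, L. Yu and W. Zhou. Sample covariance matrices under quadratic-form concentration: An anisotropic local law and Tracy--Widom fluctuations at a random edge. arXiv:2612.24223, 2026.

\bibitem{MP} V. A. Mar\v{c}enko and L. A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.} 1 (1967), 457--483.

\bibitem{PY} N. S. Pillai and J. Yin. Universality of covariance matrices. \emph{Ann. Appl. Probab.} 24 (2014), 935--1001.

\bibitem{Ple} \AA. Pleijel. On a theorem by P. Malliavin. \emph{Israel J. Math.} 1 (1963), 166--168.

\bibitem{Sil} J. W. Silverstein. Weak convergence of random functions defined by the eigenvectors of sample covariance matrices. \emph{Ann. Probab.} 18 (1990), 1174--1194.

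\bibitem{vSW} P. von Soosten and S. Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24 (2019). arXiv:1906.10677.

\bibitem{XYY} H. Xi, F. Yang and J. Yin. Convergence of eigenvector empirical spectral distribution of sample covariance matrices. \emph{Ann. Statist.} 48 (2020), 953--982. arXiv:1705.03954.

\bibitem{XQB} N. Xia, Y. Qin and Z. D. Bai. Convergence rates of eigenvector empirical spectral distribution of large dimensional sample covariance matrix. \emph{Ann. Statist.} 41 (2013), 2572--2607.

\end{thebibliography}

\end{document}
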